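\documentclass{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}
\usepackage{cleveref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\Nash}{\mathit{Nash}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\supp}{\mathrm{supp}}
\renewcommand{\epsilon}{\varepsilon}
\allowdisplaybreaks

\title{Robust Uniqueness of Equilibrium Donations with Leontief Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $n$ donors with Leontief preferences who divide their contributions among $m$ charities. Brandt, Greger, Segal-Halevi, and Suksompong proved that all Nash equilibria of this game induce the same distribution, which maximizes Nash welfare. We strengthen their theorem in two ways, with bounds that hold uniformly over all valuations and contributions. First, if no donor can gain more than a factor $1+\epsilon$, then the weighted geometric mean of the utilities is within a factor $1+n\epsilon$ of its maximum, and the distribution is within relative $\ell_1$-distance $\sqrt{n\epsilon}$ of equilibrium. The first bound is exact and the second is tight up to a constant. Second, let donors play best responses in an arbitrary order. Then they move at most $L$ times the endowment in total, and after $k\ge L$ periods in each of which everyone responds, every charity and every utility is within a factor $1\pm L/k$ of equilibrium. Here $L=2^{\mathrm{poly}(n,m)}$. The rate $1/k$ is optimal, and $L$ has to grow exponentially in both statements.
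\end{abstract}

\section{Introduction}

Donors who care about several charities react to each other: money given by one of them changes where the others would like to give. \citet{BGSS23} model this as a game in which each donor divides a fixed contribution so as to maximize a weighted minimum of the amounts that the charities receive. By their main theorem, all Nash equilibria add up to the same distribution $\delta^*$, and $\delta^*$ maximizes Nash welfare.

Actual donors are rarely in exact equilibrium. They ignore small gains, and they reconsider their donations only a limited number of times, at moments that nobody coordinates. The theorem does not say how well $\delta^*$ predicts the outcome in that case.

\begin{example}\label{ex:tug}
Two donors contribute $1$ each to two charities. Their values are $(1+\tau,1-\tau)$ and $(1-\tau,1+\tau)$, so $\delta^*=(1,1)$. Both start with an even split and then alternate best responses. The first donor moves $\tau$ to obtain $(1+\tau,1-\tau)$. The second moves $2\tau$ to obtain $(1-\tau,1+\tau)$, the first answers by moving $2\tau$, and so on until one of them runs out of money. If $\tau=1/(4k)$, then after $k$ turns each, both charities are still $1/(4k)$ away from equilibrium.
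\end{example}

A milder disagreement thus lasts longer, but it distorts the outcome less and causes no more money to be moved. We show that this is true in general, however many near-ties the valuations contain and however much the charities differ in size.

Our first result (\Cref{thm:static}) extends uniqueness and Nash welfare maximality to approximate equilibria, with tight error bounds. Setting the error to zero recovers both claims of \citeauthor{BGSS23}

Our second set of results shows that $\delta^*$ attracts all best-response paths, uniformly over profiles and over the order of moves.
\begin{itemize}
\item \emph{Bounded redistribution} (\Cref{thm:length}): the total amount ever moved is at most a constant times the endowment.
\item \emph{Optimal speed} (\Cref{thm:rate}): after $k$ periods in each of which every donor responds, the relative error at every charity is $O(1/k)$.
\end{itemize}
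The constants depend only on the numbers of donors and charities.

\Cref{sec:related} reviews earlier work and \Cref{sec:model} fixes notation. Approximate equilibria are treated in \Cref{sec:approx} and dynamics in \Cref{sec:dynamics}. \Cref{sec:discussion} describes the limits of the results. The proofs are in the Appendix.

\section{Related work}\label{sec:related}

\subsection{Donor coordination}
\citet[Theorem~3]{BGSS23} show that best responses lead the collective distribution to $\delta^*$ if there is a fixed bound on how long a donor waits for her turn. They give no rate and leave open whether the individual distributions converge. For binary valuations, they observe that the potential $\sum_{\{x,y\}}|\delta(x)-\delta(y)|$ bounds the amount moved and makes the waiting bound unnecessary. Our \Cref{lem:pairwise} grew out of this potential, and the prices in our proof of \Cref{thm:static} adapt their Lindahl prices.

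\citet{BGSS24} characterize the rule that returns $\delta^*$. \citet{BFGS25} compute $\delta^*$ in polynomial time for equal contributions and in pseudo-polynomial time in general. \citet[Theorem~8.13]{Ghos26} proves convergence results for charitable giving, including exponential convergence to a single equilibrium. These concern a fixed game in continuous time, with all donors adjusting simultaneously at constant speeds.

\subsection{Fisher markets}
If $\delta(x)$ is read as the price of good $x$, then the condition in \Cref{lem:br} below is the equilibrium condition of a Fisher market with \emph{linear} utilities. The algorithm of \citet{Orli10} therefore computes $\delta^*$ in strongly polynomial time, and the potential used by \citet{BGSS23} is that of \citet{Shmy09}. Under this correspondence, our dynamics is the best-response dynamics of \citet[Section~4]{KLN23}. They prove convergence of prices, and of bids in generic markets, under a bounded waiting time and without a rate. \Cref{thm:length,thm:rate} apply to it as well. For private goods with Leontief utilities, \citet{BGM16} bound the Nash welfare of approximate market equilibria.

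\subsection{Projections in arbitrary order}
Best responses resemble projections. For linear subspaces, \citet{GuTh19} bound the length of orbits of projections applied in any order, and \citet{KKM09} control such orbits by an auxiliary function with prescribed derivatives at the subspaces. \Cref{lem:envelope} is in the spirit of the latter. In our setting, the targets of different donors need not intersect, the geometry is not Euclidean, and the bounds must not depend on the targets. Our separation of scales is related to the rounding method of \citet{FrTa87}.

\section{The model}\label{sec:model}

There is a set $N$ of $n$ agents and a set $A$ of $m$ charities. Agent $i$ has a contribution $C_i>0$ and values $v_{i,x}\ge0$, where $A_i\coloneqq\{x\colon v_{i,x}>0\}$ is nonempty. These data form a \emph{profile}. The \emph{endowment} is $C_N\coloneqq\sum_iC_i$.

A \emph{state} $X=(\delta_i)_{i\in N}$ consists of an individual distribution $\delta_i\in\mathbb R^A_{\ge0}$ with sum $C_i$ for each agent. Its \emph{collective distribution} is $\delta\coloneqq\sum_i\delta_i$, and $\Delta(C_N)$ is the set of all collective distributions. We write $\delta(S)\coloneqq\sum_{x\in S}\delta(x)$. Utilities, \emph{critical charities}, and Nash welfare are given by
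\[
u_i(\delta)\coloneqq\min_{x\in A_i}\frac{\delta(x)}{v_{i,x}},\qquad
T_{\delta,i}\coloneqq\operatorname*{arg\,min}_{x\in A_i}\frac{\delta(x)}{v_{i,x}},\qquad
\Nash(\delta)\coloneqq\sum_{i\in N}C_i\log u_i(\delta).
\]
A state is an \emph{equilibrium} if every agent plays a best response to the others. Its collective distribution is then an \emph{equilibrium distribution}. From \citet{BGSS23} we use only the existence of an equilibrium and the following fact, contained in the proofs of their Lemmas~1 and~4.

\begin{lemma}\label{lem:br}
Every agent has exactly one best response in every state. Her current distribution $\delta_i$ is this best response if and only if $\supp(\delta_i)\subseteq T_{\delta,i}$.
\end{lemma}

Since $C_i>0$, a best response always yields positive utility.

\section{Approximate equilibrium distributions}\label{sec:approx}

Rescaling an agent's values does not change her preferences, so we measure gains multiplicatively.

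\begin{definition}[$\epsilon$-equilibrium]
A state is an \emph{$\epsilon$-equilibrium} if $u_i(\delta-\delta_i+\delta_i')\le(1+\epsilon)u_i(\delta)$ for every agent $i$ and each of her individual distributions $\delta_i'$.
\end{definition}

\begin{theorem}\label{thm:static}
Let $\delta$ be the collective distribution of an $\epsilon$-equilibrium, where $\epsilon\ge0$.
\begin{enumerate}
\item[(a)] For every $\xi\in\Delta(C_N)$,
\[
\sum_{i\in N}C_i\frac{u_i(\xi)}{u_i(\delta)}\le(1+n\epsilon)C_N
\quad\text{and}\quad
\Nash(\xi)-\Nash(\delta)\le C_N\log(1+n\epsilon).
\]
\item[(b)] For every equilibrium distribution $\delta^*$,
\[
\sum_{x\in\supp(\delta)}\frac{(\delta^*(x)-\delta(x))^2}{\delta(x)}\le n\epsilon\,C_N
\quad\text{and}\quad
\|\delta-\delta^*\|_1\le\sqrt{n\epsilon}\,C_N.
\]
\end{enumerate}
\end{theorem}

For $\epsilon=0$, part (a) says that equilibrium distributions maximize Nash welfare, and part (b) says that there is only one. We denote it by $\delta^*$ from now on.

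\begin{proposition}\label{prop:static}
For all $n$ and $\epsilon$, the first three inequalities in \Cref{thm:static} can hold with equality. So can the fourth if $n\epsilon=1$. For all $n\ge2$ and $0<\epsilon\le1/n$, some profile has an $\epsilon$-equilibrium with $\|\delta-\delta^*\|_1\ge\sqrt{n\epsilon}\,C_N/8$.
\end{proposition}

\section{Spending dynamics in arbitrary order}\label{sec:dynamics}

Start from any state $X^0$. In round $t=0,1,\dots$, an arbitrary agent replaces her individual distribution by her best response, which turns $X^t$ into $X^{t+1}$. Let $\delta^t$ be the collective distribution of $X^t$. The amount moved in round $t$ is $\frac12\|X^{t+1}-X^t\|_1$.

\subsection{The amount of redistribution}

\begin{theorem}\label{thm:length}
There is $L=2^{\mathrm{poly}(n,m)}$ such that, for every profile, initial state, and sequence of agents, the total amount moved is at most $L\cdot C_N$.
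\end{theorem}

In particular, the states $X^t$ converge. The condition in \Cref{lem:br} is closed, so every agent who moves infinitely often plays a best response in the limit. If all agents do, the limit is an equilibrium. Thus the waiting bound of \citet{BGSS23} is unnecessary, and their question about individual distributions has a positive answer.

\subsection{The speed of convergence}

Divide the rounds into consecutive \emph{epochs}, each of which ends as soon as every agent has had a turn in it. Epochs may be arbitrarily long.

\begin{theorem}\label{thm:rate}
There is $L=2^{\mathrm{poly}(n,m)}$ such that the following holds for every profile, initial state, and sequence of agents. If $k\ge L$ epochs are completed before round $t$, then
\[
|\delta^t(x)-\delta^*(x)|\le\frac Lk\,\delta^*(x)\qquad\text{for all }x\in A.
\]
\end{theorem}

By \Cref{ex:tug}, no bound of order $o(1/k)$ holds for all profiles, even if $n=m=2$. It matters that the error is relative, because a Leontief utility may be determined by a charity that receives a negligible share of the endowment.

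\begin{corollary}
After $k\ge2L$ epochs, every agent's utility is within a factor $1\pm L/k$ of her equilibrium utility, $\Nash(\delta^t)\ge\Nash(\delta^*)+C_N\log(1-L/k)$, and $X^t$ is a $(4L/k)$-equilibrium.
\end{corollary}

The last claim holds because \Cref{thm:rate} still applies after one more best response by any agent.

\subsection{The size of the constants}

Neither theorem holds with a polynomial $L$.

\begin{proposition}\label{prop:lower}
\leavevmode
\begin{enumerate}
\item[(a)] For $n=3p$ and $m=3$, \Cref{thm:length} requires $L\ge2^{p-1}/p$.
\item[(b)] For $n=3p+1$ and $m=p+1$, \Cref{thm:rate} requires $L\ge(3/2)^{p-1}/200$.
\end{enumerate}
\end{proposition}

The obstacle in proving both theorems is that the usual potential barely changes when an agent moves money between charities that she finds almost equally needy. We show that the valuations determine at most $nm$ scales of near-ties. Between two such scales, we round the valuations so that the finer near-ties become exact, and construct a potential that is as sensitive as the scale requires. This bounds the money moved at each scale by the money moved at coarser scales. The same potentials let us discard the finer scales when counting epochs, and we then bring the charities close to equilibrium in decreasing order of size.

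\section{Discussion}\label{sec:discussion}

\citet[Appendix~A.2]{BGSS23} note that uniqueness extends to utilities $\min_x f_{i,x}(\delta(x))$ with continuous, strictly increasing $f_{i,x}$. \Cref{thm:length,thm:rate} do not extend to this class, even for affine functions. Related cycles are known for congestion games \citep{Milc96} and for charitable giving in continuous time \citep[Theorem~9.9]{Ghos26}.

\begin{example}
There are three charities $x,y,z$. For each pair $(p,q)\in\{(x,y),(y,z),(z,x)\}$ there are two agents with contribution $1$ and utilities $\min\{3\delta(p)-6,\delta(q)\}$ and $\min\{3\delta(p)-2,\delta(q)\}$. The first agent's two terms are equal when $(\delta(p),\delta(q))$ is $(3,3)$ or $(2,0)$, and the second agent's when it is $(2,4)$ or $(1,1)$. Initially, the four agents who value $x$ give to $x$ and the other two give to $y$. In each step of
\[
420\to330\to240\to141\to042\to033\to024\to114\to204\to303\to402\to411\to420,
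\]
where the digits are the three amounts, one agent moves her whole contribution and equalizes her two terms. This is a cycle of best responses.
\end{example}

For Leontief utilities, we have not determined the exact exponential growth of $L$. The sequences behind \Cref{prop:lower} are highly irregular, and we do not know whether a polynomial $L$ suffices for round-robin sequences.

\appendix
\section*{APPENDIX}

\section{Proofs omitted from \Cref{sec:approx}}

\begin{proof}[Proof of \Cref{thm:static}]
Let $\delta_i'$ be agent $i$'s best response and $\zeta_i\coloneqq\delta-\delta_i+\delta_i'$. Then $0<u_i(\zeta_i)\le(1+\epsilon)u_i(\delta)$. Put $p_i(x)\coloneqq\delta_i'(x)/\zeta_i(x)$ if $\delta_i'(x)>0$, and $p_i(x)\coloneqq0$ otherwise.

If $\delta_i'(x)>0$, then \Cref{lem:br} gives $\zeta_i(x)=v_{i,x}u_i(\zeta_i)\le(1+\epsilon)\delta(x)$. Hence $\delta(x)>0$ and
\[
p_i(x)=1-\frac{\delta(x)-\delta_i(x)}{\zeta_i(x)}\le\frac{\epsilon+\delta_i(x)/\delta(x)}{1+\epsilon}.
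\]
It follows that $\sum_ip_i(x)\le(1+n\epsilon)/(1+\epsilon)$ for all $x$. Since $\xi(x)\ge v_{i,x}u_i(\xi)$, we also have
\[
\sum_xp_i(x)\xi(x)\ge C_i\frac{u_i(\xi)}{u_i(\zeta_i)}\ge\frac{C_i}{1+\epsilon}\cdot\frac{u_i(\xi)}{u_i(\delta)}.
\]
Summing over $i$ proves the first inequality in (a), and Jensen's inequality gives the second.

For (b), let $(\delta_i^*)_{i\in N}$ be an equilibrium with sum $\delta^*$. If $\delta_i^*(x)>0$, then $\delta^*(x)=v_{i,x}u_i(\delta^*)$ and $\delta(x)\ge v_{i,x}u_i(\delta)>0$. Thus $\supp(\delta^*)\subseteq\supp(\delta)$, and with $x$ ranging over $\supp(\delta)$,
\[
\sum_x\frac{\delta^*(x)^2}{\delta(x)}=\sum_{i,x}\delta_i^*(x)\frac{\delta^*(x)}{\delta(x)}\le\sum_iC_i\frac{u_i(\delta^*)}{u_i(\delta)}\le(1+n\epsilon)C_N.
\]
Subtracting $C_N$ yields the first inequality in (b). The second follows by Cauchy--Schwarz.
\end{proof}

\begin{proof}[Proof of \Cref{prop:static}]
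Let all agents value only $x$, and let each give $1/n$ to $x$ and $\epsilon$ to another charity. This is an $\epsilon$-equilibrium with $\delta=(1,n\epsilon)$ and $\delta^*=(1+n\epsilon,0)$. With $\xi=\delta^*$, it gives all the claimed equalities.

For the last claim, let $p\coloneqq n-1$, $\tau\coloneqq\sqrt{p\epsilon}\le1$, and $w\coloneqq\tau/p$. The charities are $y,z,x_1,\dots,x_p$. Agent $i\le p$ values $y$ at $1$ and $x_i$ at $w$, and gives them $1/p$ and $w(1+\tau)$. Agent $n$ values $z$ at $1$ and every $x_i$ at $w$, and gives $1+\tau$ to $z$. Agent $n$ plays a best response. Every other agent has utility $1$ and can obtain at most $(1+w(1+\tau))/(1+w)\le1+w\tau=1+\epsilon$.

We have $C_N=2+2\tau+\tau^2\le5$. Let $\lambda\coloneqq C_N/(2+\tau)\in[1+\tau/2,1+\tau]$. If $y$ and $z$ receive $\lambda$ and each $x_i$ receives $\lambda w$, then each agent finds all her charities critical. This distribution arises when agent $n$ pays for $z$ and spreads her remainder evenly over the $x_i$, and each agent $i\le p$ completes $x_i$ and gives the rest to $y$. It is therefore $\delta^*$, and
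$\|\delta-\delta^*\|_1\ge2(\lambda-1)\ge\tau\ge\sqrt{n\epsilon}\,C_N/8$.
\end{proof}

\section{Proofs omitted from \Cref{sec:dynamics}}

Except in the proof of \Cref{prop:lower}, we normalize $C_N=1$. We write $a\lesssim a'$ if $a\le2^{\mathrm{poly}(n,m)}a'$, with a polynomial that depends on nothing else. Lipschitz constants refer to the $\ell_1$-norm. With the usual conventions at zero,
\[
\KL(\delta\|\zeta)\coloneqq\sum_x\Bigl(\delta(x)\log\frac{\delta(x)}{\zeta(x)}-\delta(x)+\zeta(x)\Bigr)\ge0.
\]

\subsection{Transfers and gaps}

We may assume that every agent has already played a best response. For \Cref{thm:rate}, discard the first epoch. For \Cref{thm:length}, note that the agents' first turns move at most $1$ in total and cut the remaining rounds into at most $n$ stretches. Within a stretch, replace the agents who have not yet moved by at most $m$ agents who value one charity each and hold the same money. These agents always play a best response. We may then also delete the charities that nobody values, since they receive nothing. Now $\delta^*(x)>0$ for all $x$.

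Fix an equilibrium $(\delta_i^*)_{i\in N}$. Let $E\coloneqq\{(i,x)\colon x\in A_i\}$ and $d\coloneqq|E|$, and regard states as vectors in $\mathbb R^E$. Define \emph{levels} and \emph{costs} by
\[
\ell_x=\ell_x(\delta)\coloneqq\log\frac{\delta(x)}{\delta^*(x)},\qquad
s_{i,x}\coloneqq\log\frac{\delta^*(x)}{v_{i,x}u_i(\delta^*)}\ge0 .
\]
Note that $s_{i,x}=0$ if $\delta_i^*(x)>0$. Let $\zeta_i$ be the collective distribution right after agent $i$'s latest turn, and let $\rho_i\coloneqq u_i(\zeta_i)/u_i(\delta^*)$. By \Cref{lem:br}, at the end of every round,
\begin{equation}\label{eq:last}
\ell_x(\zeta_i)+s_{i,x}=\log\rho_i\le\ell_y(\zeta_i)\qquad\text{if }\delta_i(x)>0\text{ and }\delta_i^*(y)>0.
\end{equation}
Since $\delta_i\le\zeta_i$ and $\log r\le r$, this implies
\begin{equation}\label{eq:apriori}
\rho_iC_i\le\zeta_i(\supp(\delta_i^*))\qquad\text{and}\qquad
\delta_i(x)(\ell_x+s_{i,x})\le\rho_i\delta_i(x)+\delta(x).
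\end{equation}

We carry out each best response as finitely many consecutive \emph{transfers}. In each, the agent $i$ moves money at unit speed from a charity $x$ that loses in this round to a charity $y$ that gains. Time thus measures the amount moved. The \emph{gap} of a transfer is
\[
g\coloneqq\ell_x-\ell_y+s_{i,x}-s_{i,y}=\log\frac{\delta(x)}{v_{i,x}}-\log\frac{\delta(y)}{v_{i,y}}.
\]
Since $y$ is critical at the end of the round, $g>0$ in the interior of every transfer. All statements about rates of change are meant almost everywhere.

Let $M(\eta)$ be the amount moved while $g>\eta$. The function $\KL(\delta\|\delta^*)+s\cdot X=\sum_{i,x}\delta_i(x)(\ell_x+s_{i,x})$ is nonnegative, decreases at rate $g$, and is at most $2n$ by \eqref{eq:apriori}. Up to sign and an additive constant, it is the potential of \citet{BGSS23}. Hence
\begin{equation}\label{eq:energy}
M(\eta)\le2n/\eta.
\end{equation}

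\subsection{Separating scales}

Fix the constants
\[
K\coloneqq8m+1,\quad R\coloneqq28mK^m,\quad\gamma\coloneqq1/R,\quad H\coloneqq6R(3Rd)^d,\quad B\coloneqq640H/\gamma^2 .
\]
Let $Z\coloneqq\{z\in\mathbb Z^E\colon\|z\|_1\le3R\}$. A vector $b\in\mathbb R^E$ is \emph{$\kappa$-separated} if every $z\in Z$ satisfies $z\cdot b=0$ or $|z\cdot b|\ge\kappa$.

\begin{lemma}\label{lem:scales}
There are numbers $0=\sigma_0\le\sigma_1\le\dots\le\sigma_d$ with the following property. If $0<H\alpha\le\beta$ and no $\sigma_j$ lies in $(\alpha,\beta)$, then there is a $(\beta/2)$-separated vector $b$ with $\|s-b\|_\infty\le H\alpha$ and
\begin{equation}\label{eq:round}
b_{i,x}\ne0\quad\Longrightarrow\quad s_{i,x}\ge\beta\ \text{ and }\ 0<b_{i,x}\le2s_{i,x}.
\end{equation}
\end{lemma}

\begin{proof}
For $j=1,\dots,d$, choose $z_j\in Z$ outside the span of $z_1,\dots,z_{j-1}$ so that $\sigma_j\coloneqq|z_j\cdot s|$ is minimal. Given $\alpha$ and $\beta$, take the largest $j$ with $\sigma_j\le\alpha$. Let $\pi$ be the orthogonal projection of $s$ onto the span of $z_1,\dots,z_j$, and put $b\coloneqq s-\pi$.

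The integer matrix with rows $z_1,\dots,z_j$ has singular values at most $3R\sqrt d$, whose product is at least $1$. It maps $\pi$ to a vector of Euclidean norm at most $\sqrt d\,\alpha$. Hence $\|\pi\|_2\le(3Rd)^d\alpha=H\alpha/(6R)$. If $z\in Z$ lies in the span, then $z\cdot b=0$. Otherwise $|z\cdot s|\ge\sigma_{j+1}\ge\beta$ and $|z\cdot\pi|\le\beta/2$. This proves separation, and taking unit vectors for $z$ gives \eqref{eq:round}.
\end{proof}

\subsection{A potential for each scale}

The next two lemmas will also be used after merging charities. So let $Y$ be any set of at most $m$ charities, with levels taken relative to any positive vector $\delta^*\in\mathbb R^Y$. Let $b$ be $\kappa$-separated, where $0<\kappa\le\gamma$. We consider money moving at unit speed from $x\in Y$ to $y\in Y\setminus\{x\}$, at a point with $\delta(x),\delta(y)>0$. We write
\[
\hat g\coloneqq\ell_x-\ell_y+c,
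\]
where $c$ is any difference of two coordinates of $b$. The functions below do not depend on $x$, $y$, or $c$.

\begin{lemma}\label{lem:pairwise}
There is a $1$-Lipschitz function $\Psi$ on $\mathbb R^Y_{\ge0}$ whose upper right derivative along the move is at most $-2\gamma$ whenever $0<\hat g\le\gamma\kappa$.
\end{lemma}

\begin{proof}
For $f$ in the additive group generated by the coordinates of $b$, let $\|f\|$ be the least $\|z\|_1$ of an integer vector with $z\cdot b=f$. Define the even function
\[
\psi(t)\coloneqq-\frac\kappa4\sum_f\bigl(1-\gamma\|f\|\bigr)_+\Bigl(1-\frac{2|t-f|}\kappa\Bigr)_+^2 .
\]
Distinct elements with $\|f\|\le R+2$ are at least $\kappa$ apart, so the bumps centered at them do not overlap. Hence $|\psi|\le\kappa/4$, the function $\psi$ is $1$-Lipschitz, $\psi'_+(0)=1$, and $\psi(t)+t^2/\kappa$ is convex. Shifting by $c$ changes each coefficient $(1-\gamma\|f\|)_+$ by at most $2\gamma$, so $\psi(t-c)-\psi(t)$ is $2\gamma$-Lipschitz. For $0<\hat g\le\gamma\kappa$ and all $t$, the one-sided derivatives therefore satisfy
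\begin{equation}\label{eq:shift}
\psi'_-(t+\hat g-c)\ge\psi'_+(t)-4\gamma .
\end{equation}

Let $\nu_1\ge\dots\ge\nu_{|Y|}$ be the entries of $\delta$. Summing over unordered pairs of distinct charities, put
\[
\Psi(\delta)\coloneqq\sum_{\{p,q\}}w_{pq}\,\psi(\ell_p-\ell_q),\qquad
w_{pq}\coloneqq\sum_jK^{-j}\,\frac{\min\{\delta(p),\nu_j\}\min\{\delta(q),\nu_j\}}{\nu_j}.
\]
Terms with $\nu_j=0$ or $\delta(p)\delta(q)=0$ are zero. Each fraction is $1$-Lipschitz in each of $\delta(p),\delta(q),\nu_j$. Thus $w_{pq}$ is $\frac1{4m}$-Lipschitz and at most $\min\{\delta(p),\delta(q)\}/(8m)$. So $\Psi$ is continuous, and in the open orthant it is locally Lipschitz with partial derivatives bounded by $1/8+m\kappa/32\le1$. It is therefore $1$-Lipschitz.

Along the move, the change of the weights contributes at most $m\kappa/16\le m\gamma$ to the derivative. To bound the effect of the levels, choose $r$ with $\nu_r=\max\{\delta(x),\delta(y)\}$. The pair $\{x,y\}$ contributes
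\[
-w_{xy}\Bigl(\frac1{\delta(x)}+\frac1{\delta(y)}\Bigr)\psi'_-(\hat g-c)\le-\frac{K^{-r}}2,
\]
by the $r$th term of $w_{xy}$ and \eqref{eq:shift} with $t=0$. For a third charity $z$ with $\delta(z)>0$, let $t\coloneqq\ell_y-\ell_z$. The pairs $\{x,z\}$ and $\{y,z\}$ together contribute
\[
\sum_jK^{-j}\frac{\min\{\delta(z),\nu_j\}}{\nu_j}
\Bigl[\frac{\min\{\delta(y),\nu_j\}}{\delta(y)}\psi'_+(t)-\frac{\min\{\delta(x),\nu_j\}}{\delta(x)}\psi'_-(t+\hat g-c)\Bigr].
\]
For $j\le r$, both fractions in the bracket equal $1$, so the bracket is at most $4\gamma$ by \eqref{eq:shift}. For $j>r$ it is at most $2$. The sum is thus at most $4\gamma+K^{-r}/(4m)$. Altogether, the derivative is at most $-K^{-r}/4+5m\gamma\le-2m\gamma$.
\end{proof}

An entropic Moreau envelope turns the kinks of $\Psi$ into an exact identity for small~$\hat g$.

\begin{lemma}\label{lem:envelope}
Let $0<\Lambda\le\gamma\kappa/40$. On $\mathbb R^Y_{\ge0}$ there are a $3\Lambda$-Lipschitz function $F$ and, for each $z\in Y$, a $(12/\gamma)$-Lipschitz function $J_z$ with $|J_z(\delta)-\delta(z)|\le3\Lambda\delta(z)$, such that the following holds. Let $Q$ be the rate at which $F$ decreases along the move.
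\begin{enumerate}
\item[(i)] If $|\hat g|\le\gamma\Lambda/2$, then $Q=\hat g$ and every $J_z$ has derivative zero.
\item[(ii)] If $\gamma\Lambda/2<\hat g\le\gamma\kappa/2$, then $Q\ge\gamma\Lambda/2$.
\item[(iii)] If $\hat g\ge-\gamma\Lambda/2$, then $Q\le\hat g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Theta(\zeta)$ be either $\Psi(\zeta)$ or $\Psi(\zeta)+\gamma\zeta(z)/2$. It is $2$-Lipschitz and satisfies the derivative bound of \Cref{lem:pairwise} with $-\gamma$ in place of $-2\gamma$. Define
\[
F_\Theta(\delta)\coloneqq\min_{\zeta\in\mathbb R^Y_{\ge0}}\bigl(\Lambda\Theta(\zeta)+\KL(\delta\|\zeta)\bigr).
\]
Since $2\Lambda<1$, a minimizer $\zeta$ exists and has the same support as $\delta$. Varying one coordinate gives $|1-\delta(p)/\zeta(p)|\le2\Lambda$ on this support. We may therefore minimize over $\zeta(p)=r_p\delta(p)$ with $|r_p-1|\le2.2\Lambda$. For fixed $(r_p)$, the second summand is $\sum_p\delta(p)(r_p-1-\log r_p)$, and the objective is $3\Lambda$-Lipschitz in $\delta$. Hence so is $F_\Theta$.

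Fix $\delta$ and a minimizer $\zeta$, and let $q_p\coloneqq\log(\delta(p)/\zeta(p))$, so $|q_p|\le3\Lambda$. Along the move, the objective with $\zeta$ held fixed is smooth and touches $F_\Theta$ from above. Thus, wherever $F_\Theta$ is differentiable along the move, it decreases at rate $Q=q_x-q_y$.

Suppose $|\hat g|\le\gamma\kappa/2$. At $\zeta$ we have $\ell_x(\zeta)-\ell_y(\zeta)+c=\hat g-Q\in[-\gamma\kappa,\gamma\kappa]$. If this is positive, then moving money from $x$ to $y$ in $\zeta$ changes the objective at a rate of at most $-\gamma\Lambda+e^{q_x}-e^{q_y}$. Minimality of $\zeta$ forces $Q\ge\gamma\Lambda/2$. The negative case is symmetric. Hence
\[
\hat g=Q,\qquad\text{or}\qquad\hat g>Q\ge\gamma\Lambda/2,\qquad\text{or}\qquad\hat g<Q\le-\gamma\Lambda/2 .
\]
Together with $|Q|\le6\Lambda\le\gamma\kappa/2$, this proves all claims about $Q$, for every choice of $\Theta$.

Put $F\coloneqq F_\Psi$ and $J_z\coloneqq\frac2{\gamma\Lambda}(F_\Theta-F_\Psi)$, where $\Theta(\zeta)=\Psi(\zeta)+\gamma\zeta(z)/2$. In case (i), both envelopes decrease at rate $\hat g$, so $J_z$ has derivative zero. Inserting each minimizer into the other problem shows that $J_z(\delta)$ lies between their $z$-coordinates, both of which are within $3\Lambda\delta(z)$ of $\delta(z)$.
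\end{proof}

A \emph{window} is an interval $(\alpha,\beta)$ that contains no $\sigma_j$ and satisfies $0<B\alpha\le\beta\le\gamma$. With a window we associate the vector $b$ of \Cref{lem:scales} and the functions of \Cref{lem:envelope} for
\[
\kappa\coloneqq\beta/2,\qquad\Lambda\coloneqq8H\alpha/\gamma\le\gamma\beta/80 .
\]
Thus $\gamma\Lambda/2=4H\alpha$. For a transfer by agent $i$ from $x$ to $y$, we take $c=b_{i,x}-b_{i,y}$. If $Y=A$, then $|g-\hat g|\le2H\alpha$. By the pigeonhole principle, for all $B'\ge B$ and $0<\eta\le\gamma$ there is a window with
\begin{equation}\label{eq:window}
\beta=B'\alpha\le\eta\qquad\text{and}\qquad\alpha\ge\eta/(B')^{d+1}.
\end{equation}

\subsection{Proof of \Cref{thm:length}}

Restrict attention to finitely many rounds. We have to show that $M(0)\lesssim1$.

Take a window $(\alpha,\beta)$ and $Y=A$. The function $V\coloneqq F(\delta)+(s-b)\cdot X$ decreases at rate $Q+g-\hat g$. Suppose that $g\le\gamma\beta/8$, so $-2H\alpha\le\hat g\le\gamma\kappa/2$. By \Cref{lem:envelope}, the rate equals $g$ if $\hat g\le4H\alpha$, and is at least $2H\alpha$ otherwise. In both cases it is at least $\min\{g,\alpha\}$. For larger $g$, the function $V$ increases at a rate of at most $7\Lambda$. Its values at any two states differ by at most $7\Lambda$. For $0<\eta\le\alpha$, we obtain
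$\eta\bigl(M(\eta)-M(\gamma\beta/8)\bigr)\le7\Lambda\bigl(1+M(\gamma\beta/8)\bigr)$, that is,
\begin{equation}\label{eq:recursion}
1+M(\eta)\le\Bigl(1+\frac{56H\alpha}{\gamma\eta}\Bigr)\bigl(1+M(\gamma\beta/8)\bigr).
\end{equation}

Let $\gamma=\beta_0>\beta_1>\dots>\beta_p=0$ consist of $\gamma$ and the distinct $\sigma_j$ below $\gamma$, so $p\le d+1$. For $j<p$, put $M_j\coloneqq1+M(\gamma\beta_j/8)$. If none of the intervals $(\beta_{r+1},\beta_r)$ with $r<j$ is a window, then $\beta_j\ge\gamma B^{-d}$, and $M_j\lesssim1$ by \eqref{eq:energy}. Otherwise, let $r<j$ be the last index that gives a window. Then $\beta_j\ge\beta_{r+1}B^{-d}$, and \eqref{eq:recursion} with $\eta=\gamma\beta_j/8$ gives $M_j\lesssim M_r$. Chaining at most $d+1$ such bounds yields $M_{p-1}\lesssim1$.

Finally, $(\alpha,\beta_{p-1})$ is a window for all small $\alpha>0$. By \eqref{eq:recursion} with $\eta=\alpha$, we have $M(\alpha)\le(1+56H/\gamma)M_{p-1}$. Letting $\alpha\to0$ completes the proof. \qed

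\subsection{Proof of \Cref{thm:rate}}

We first show that transfers with tiny gaps, however numerous, cannot change a charity's funding by much. Let $L_1\coloneqq B^{d+1}/\gamma$.

\begin{lemma}\label{lem:oscillation}
Suppose that during some time interval, $\delta(x)$ has maximum $h$ and minimum $h-\omega<h$. Then an amount of at least $\omega/L_1$ is moved in this interval with gap greater than $\omega/(L_1h)$.
\end{lemma}

\begin{proof}
By \eqref{eq:window}, there is a window with $\beta\le\gamma\omega/h$ and $\alpha\ge\omega/(L_1h)$. Take $Y=A$. Between the two extremes, $J_x$ changes by at least $\omega-6\Lambda h\ge\omega/2$. Its derivative is zero while $g\le\alpha$ and is always at most $24/\gamma$ in absolute value. So at least $\gamma\omega/48\ge\omega/L_1$ is moved with $g>\alpha$.
\end{proof}

The next lemma is the inductive step.

\begin{lemma}\label{lem:stage}
There is a constant $1\le L_2\lesssim1$ with the following property. Let $\emptyset\ne S\subseteq A$ and $0<\eta\le\gamma$. Suppose that from the end of some epoch on, $|\ell_x|\le\eta/L_2$ for all $x\notin S$. Then after at most $L_2/\eta$ further epochs, and at all later times,
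\[
D\coloneqq\sum_{x\in S}|\delta(x)-\delta^*(x)|\le20\eta\,\delta^*(S).
\]
\end{lemma}

\begin{proof}
Let $\mu\coloneqq\delta^*(S)$ and $B'\coloneqq2000mHL_1/\gamma$, and choose a window as in \eqref{eq:window}. We take $L_2\ge(B')^{d+1}$, so $|\ell_x|\le\alpha$ for $x\notin S$. Since $\eta\lesssim\beta\le\eta$, it suffices to reach $D\le20\beta\mu$ permanently within $\lesssim1/\beta$ epochs. Put $\theta\coloneqq\beta/(16m)$. The choice of $B'$ ensures that $\theta\ge2\alpha$ and $\theta/L_1\ge14\Lambda$.

Merge the charities outside $S$, if there are any, into a single charity $\circ$. Let $Y$ be the resulting set, and write $\hat\delta,\hat\delta^*,\hat\zeta_i$ for the merged vectors. Then $|\ell_\circ|\le\alpha$, so replacing a level by $\ell_\circ$ changes it by at most $2\alpha$. Moreover, $\|\hat\delta-\hat\delta^*\|_1\le2D$. With $F$ defined on $Y$, let
\[
W\coloneqq\KL(\hat\delta\|\hat\delta^*)+b\cdot X,\qquad
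U\coloneqq W-F(\hat\delta)+F(\hat\delta^*)+\beta^2\mu .
\]
Recall that $b\ge0$. The inequality $r\log r-r+1\ge(r-1)^2/(2\max\{1,r\})$ and Cauchy--Schwarz give $D^2\le2(\mu+D)W$. From this, and from the same inequality for a single $x\in S$,
\begin{equation}\label{eq:pinsker}
D\le\sqrt{2\mu W}+2W,\qquad
\max\{\delta(x),\delta^*(x)\}\le2\min\{\delta(x),\delta^*(x)\}+8W .
\end{equation}
As $|F(\hat\delta)-F(\hat\delta^*)|\le6\Lambda D$ and $\Lambda\le\beta/80$, it follows that
\begin{equation}\label{eq:compare}
\tfrac12(W+\beta^2\mu)\le U\le2(W+\beta^2\mu).
\end{equation}

\emph{Step 1: $U$ never increases, and it decreases at a rate of at least $g/2$ when $g\ge14\Lambda$.}
Consider a transfer by $i$ from $x$ to $y$. If $x$ or $y$ lies in $S$, then $W$ decreases at rate $\hat g$, computed in $Y$, and $|\hat g-g|\le3H\alpha$. So $U$ decreases at rate $\hat g-Q$. This is nonnegative by \Cref{lem:envelope}(iii), and it is at least $g-7\Lambda$. If $x,y\notin S$, then $U$ decreases at rate $b_{i,x}-b_{i,y}\ge g-3H\alpha>-\kappa$. This is nonnegative by separation, and again at least $g-7\Lambda$.

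\emph{Step 2: after two epochs, $U\lesssim\mu$.}
Call agent $i$ \emph{outer} if $\supp(\delta_i^*)\not\subseteq S$, and \emph{inner} otherwise. Inner agents have $C_i\le\mu$. Once one epoch has passed, \eqref{eq:last} shows that an outer agent has $\rho_i\le e^\alpha\le2$ and $\delta_i(x)\le2\delta^*(x)$ for all $x$. If she funds some $x\notin S$, then $s_{i,x}\le2\alpha$, and so $b_{i,x}=0$. In particular, $\delta(S)\le2n\mu$ from then on.

After the second epoch, \eqref{eq:apriori} gives $\rho_iC_i\le2n\mu$ for inner agents. By \eqref{eq:apriori} again, $\delta_i(x)(\ell_x+s_{i,x})\lesssim\mu$ for all $i$ and all $x\in S$. For inner $i$ and $x\notin S$, \eqref{eq:last} gives $\delta_i(x)s_{i,x}\le C_i(\rho_i+\alpha)\lesssim\mu$. Finally, $\hat\delta(\circ)\ell_\circ\le2|\hat\delta(\circ)-\hat\delta^*(\circ)|\lesssim\mu$. Summing these bounds and using \eqref{eq:round} yields $W\lesssim\mu$.

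\emph{Step 3: if $W$ is large, some charity oscillates.}
Consider a later epoch, and let $X,\delta,W,U$ refer to its end. For $x\in Y$, let $h_x$ and $h_x-\omega_x$ be the maximum and minimum of $\hat\delta(x)$ during the epoch. All $\hat\zeta_i(x)$ lie in this range. Call $x$ \emph{volatile} if $\omega_x>\theta h_x$. The charity $\circ$ is not volatile. We claim that
\begin{equation}\label{eq:error}
\frac W4\le\frac{\beta D}4+(n+1)\sum_{x\text{ volatile}}\omega_x .
\end{equation}

For each agent $i$, match her shortfall $(\delta_i^*-\delta_i)_+$ with her excess $(\delta_i-\delta_i^*)_+$. This produces weighted arcs $y\to x$ with $\delta_i^*(y)>0$ and $\delta_i(x)>0$. Give such an arc the \emph{cost} $s_{i,x}$ and the \emph{rounded cost} $b_{i,x}$. The arcs of $i$ that enter $x$ have total weight at most $\delta_i(x)$, with equality if $b_{i,x}\ne0$. So the weighted sum of the rounded costs is $b\cdot X$.

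View the arcs as a flow on $Y$, possibly with loops at $\circ$. Its net inflow at $x$ is $\hat\delta(x)-\hat\delta^*(x)$. Decompose it into simple cycles and simple paths, such that paths of total weight $|\hat\delta(x)-\hat\delta^*(x)|$ start at each $x$ with a deficit and end at each $x$ with a surplus. The paths have total weight at most $D$.

Let $\lambda_x\coloneqq\log(h_x/\hat\delta^*(x))$. By \eqref{eq:last}, the cost of an arc $y\to x$ of agent $i$ is at most
\[
\lambda_y-\lambda_x+\log\frac{h_x}{\hat\zeta_i(x)}+4\alpha .
\]
The $\lambda$-terms cancel on a cycle. On a path from $y$ to $x$, they add up to
\[
\lambda_y-\lambda_x\le\frac{h_y}{\hat\delta^*(y)}-1-\ell_x\le-\bigl(\ell_x+1-e^{\ell_y}\bigr)+\frac{\omega_y}{\hat\delta^*(y)} .
\]
Call $\log(h_x/\hat\zeta_i(x))$ the \emph{error} at a charity entered by an arc, and $\omega_y/\hat\delta^*(y)$ the error at the start of a path. At a non-volatile charity, the error is at most $2\theta$. On any path or cycle, these errors and the terms $4\alpha$ add up to at most $4m\theta=\beta/4$.

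By \eqref{eq:round}, a cycle with nonzero rounded cost has cost at least $\beta$, and rounded costs are at most twice the costs. Hence the errors at volatile charities add up to at least
\begin{align*}
&\tfrac14(\text{rounded cost})&&\text{on a cycle,}\\
&\tfrac14(\text{rounded cost})+\ell_x+1-e^{\ell_y}-\beta/4&&\text{on a path from $y$ to $x$.}
\end{align*}
Sum these bounds with their weights. Since $r\log r-r+1$ is at most $(r-1)\log r$ and at most $(1-r)^2$, the terms $\ell_x+1-e^{\ell_y}$ add up to at least $\KL(\hat\delta\|\hat\delta^*)$. At a volatile $x$, the errors of the entering arcs of agent $i$ add up to at most $\zeta_i(x)\log(h_x/\zeta_i(x))\le\omega_x$. The errors of the paths starting at $x$ also add up to at most $\omega_x$. This proves \eqref{eq:error}.

\emph{Step 4: counting epochs.}
Call the epoch \emph{bad} if $W\ge32\beta^2\mu$ at its end. Then $\beta D\le W/2$ by \eqref{eq:pinsker}, so \eqref{eq:error} yields a volatile $x\in S$ with $\omega_x\gtrsim W\gtrsim U$. By \eqref{eq:pinsker} and $\omega_x>\theta h_x$,
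\[
\omega_x\gtrsim U+\beta\delta^*(x)\qquad\text{and}\qquad h_x\le\delta(x)+\omega_x\lesssim\delta^*(x)+\omega_x .
\]
Let $U'$ be the value of $U$ at the start of the epoch. As $\omega_x/(L_1h_x)>14\Lambda$, \Cref{lem:oscillation} and Step~1 give $U'-U\ge\omega_x^2/(2L_1^2h_x)$. So, for a constant $1\le L_3\lesssim1$,
\[
U'-U\ge\frac1{L_3}\min\Bigl\{U,\ \frac{(U+\beta\delta^*(x))^2}{\delta^*(x)}\Bigr\}.
\]
Since $\beta^2\mu/2\le U\lesssim\mu$, only $\lesssim\log(1/\beta)$ epochs have $U'-U\ge U/L_3$. In every other bad epoch, $U'\le2U$ and the second term attains the minimum. The quantity $\delta^*(x)/(U+\beta\delta^*(x))$ then grows by at least $1/(2L_3)$. For each fixed $x$, this quantity never decreases and never exceeds $1/\beta$. Hence there are $\lesssim1/\beta$ bad epochs.

At the end of the first epoch that is not bad, $U\le66\beta^2\mu$. By Step~1 and \eqref{eq:compare}, $W\le132\beta^2\mu$ at all later times. Now \eqref{eq:pinsker} gives $D\le20\beta\mu$.
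\end{proof}

\begin{proof}[Proof of \Cref{thm:rate}]
Order the charities so that $\delta^*(x_1)\ge\dots\ge\delta^*(x_m)$. Given $0<\epsilon\le1$, let $\eta_j\coloneqq\gamma\epsilon/(40mL_2)^{m-j+1}$. For $j=1,\dots,m$ in turn, apply \Cref{lem:stage} to $S=\{x_j,\dots,x_m\}$ and $\eta=\eta_j$. Its hypothesis is vacuous for $j=1$. Since $\delta^*(S)\le m\delta^*(x_j)$, its conclusion gives
\[
\Bigl|\frac{\delta(x_j)}{\delta^*(x_j)}-1\Bigr|\le20m\eta_j\le\epsilon
\qquad\text{and}\qquad|\ell_{x_j}|\le40m\eta_j=\frac{\eta_{j+1}}{L_2},
\]
which supplies the hypothesis for the later applications. All applications together take at most $L/\epsilon$ epochs, for some $L\lesssim1$. Take $\epsilon=L/k$.
\end{proof}

\subsection{Proof of \Cref{prop:lower}}

\begin{proof}[Proof of (a)]
Arrange the three charities in a directed triangle. For each \emph{layer} $j=1,\dots,p$ and each edge $(x,y)$, there is an agent with contribution $1$ who values $x$ at $1$ and $y$ at $\exp((-3)^j\tau)$. We let $\tau\to0$ with $p$ fixed. A layer is \emph{full} if its agents give everything to their lower-valued charities, and \emph{empty} if they give everything to their higher-valued ones. Initially, layer $p$ is full and the others are empty, so $\delta=(p,p,p)$.

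After any nontrivial best response, the receiving charity has at most $\chi=O(\tau)$ more than the losing one. The condition that all charities lie in $[p-\chi,p+\chi]$ is therefore preserved: the two charities involved sum to a number in $[2p-\chi,2p+\chi]$, so the receiver ends with at most $p+\chi$ and the loser with at least $p-\chi$. In particular, every round moves $O(\tau)$.

Choose one agent on each edge, and a direction around the triangle in which the product of their value ratios exceeds $1$. If only these three take turns, then by \Cref{thm:length} they converge to mutual best responses. The rear charities of their edges cannot all be critical for them, so in the limit one of them has nothing left at her rear charity. At all times, the net amounts they have moved forward agree up to $O(\tau)$. By stopping at the right round, we can thus push any amount that all three hold at their rear charities around the triangle, up to an error $O(\tau)$.

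A full layer $1$ is emptied by one such push. To empty a full layer $j>1$ while the lower layers are empty, push $1/2$ in the direction preferred by layer $j$, using one agent of layer $j$ and two of layer $j-1$. This is possible because $3^j>2\cdot3^{j-1}$. Doing so for each of the three agents of layer $j$ fills layer $j-1$ and empties half of layer $j$. Empty layer $j-1$ recursively, and then repeat all of this once.

Emptying layer $p$ in this way empties layer $1$ exactly $2^{p-1}$ times. The number of pushes does not depend on $\tau$, so the amount moved is at least $3\cdot2^{p-1}-O(\tau)$, whereas $C_N=3p$.
\end{proof}

\begin{proof}[Proof of (b)]
Take $k$ large in terms of $p$, and then $w>0$ small in terms of $k$ and $p$. Let $\tau_j\coloneqq(3/2)^{j-1}/(100k)$, $t_1\coloneqq\tau_1$, and $t_j\coloneqq\tau_{j-1}/2$ for $j\ge2$. The charities are $x_0,\dots,x_p$. Write $\ell_j\coloneqq\log(\delta(x_j)/w^j)$.

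For each $j\ge1$ there are three agents $j^+,j^-,j^0$, each with contribution $2w^j/3$. Agent $j^\pm$ values $x_{j-1}$ and $x_j$, both being critical exactly when $\ell_j-\ell_{j-1}=\pm t_j$. Agent $j^0$ values $x_0$ and $x_j$, both being critical exactly when $\ell_j=\ell_0$. Let $j^+$ give everything to $x_j$ and $j^-$ everything to $x_{j-1}$. Let $j^0$ top up $x_j$ to $w^j$, which takes about half of her money, and give the rest to $x_0$. A last agent values only $x_0$ and tops it up to $1$. This is an equilibrium, so $\delta^*(x_j)=w^j$.

Start from this state with the distributions of $1^+$ and $1^-$ exchanged. Each of the first $k$ epochs consists of $1^+,1^-,1^0$, followed by the other agents. The first three move at most $3\tau_1w$ each and restore $\delta=\delta^*$, so the others do nothing. Afterwards $1^+$ still holds most of her money at $x_0$, agent $1^-$ holds most of hers at $x_1$, and $1^0$ holds at least $w/4$ at both.

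We now define a procedure that sets $\ell_j$ to $\pm\tau_j$, up to $O(w)$, without changing $\ell_{j+1},\dots,\ell_p$. For $j=1$, let $1^\pm$ respond. For $j\ge2$:
\begin{enumerate}
\item Set $\ell_{j-1}$ to $\mp\tau_{j-1}$.
\item Four times, let $j^0$ and then $j^\pm$ respond. They set $\ell_j$ to $0$ and to $\mp\tau_{j-1}/2$, respectively. Then let $j^0$ respond once more.
\item Set $\ell_{j-1}$ to $\pm\tau_{j-1}$ and let $j^\pm$ respond. She sets $\ell_j$ to $\pm\frac32\tau_{j-1}=\pm\tau_j$.
\end{enumerate}
The number of rounds depends only on $p$. An agent with index $j$ moves $O(\tau_pw^j)$ per round, which changes the level of her larger charity by $O(w)$. For large $k$, she therefore does not exhaust any holding that was a constant fraction of her contribution after the first $k$ epochs. The only move that draws on another holding is that of $j^\pm$ in the third step. It needs about $\frac32\tau_{j-1}w^j$, and she has put about $2\tau_{j-1}w^j$ there in the second step. All responses are thus as described.

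Applying the procedure with $j=p$ gives a relative error of at least $\tau_p/2$ at $x_p$, after at least $k$ epochs. Hence $L\ge k\tau_p/2=(3/2)^{p-1}/200$.
\end{proof}

\end{document}
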